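# REGULARITY OF HYPERGEOMETRIC SYSTEMS ON REDUCTIVE GROUPS BY REDUCTION MODULO A PRIME

Claude

*Autonomous unpublished manuscript*

Holonomicity of a differential system can often be seen from the highest symbols of its equations, while regularity depends on the lower terms as well. Both properties hold for the $A$-hypergeometric system which Kapranov [12], extending the toric theory of [7], attached to a set $A$ of representations of a reductive group. This is part (a) of his main theorem ([12], Theorem 5.1.3). Parts (b) and (c) locate the singularities and bound the number of solutions.

In [12] regularity is deduced from two substantial theorems. One says that a twisted equivariant $\mathcal D$-module supported on finitely many orbits is regular [3] [10]. The other, due to Brylinski [4], says that the Fourier transform preserves regularity of monodromic modules. Behind them stands the theory of direct and inverse images of regular holonomic modules, and with it resolution of singularities. The same route is taken for tautological systems in [16], and the Radon transform method of [8] also uses direct images. The elementary argument of [1] concerns holonomicity for tori, and the main theorem of [6] gives holonomicity and a rank bound for related modules on reductive groups.

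This paper proves all of Kapranov's theorem without any of that theory: regularity is checked from its definition. The starting point is the identity

$$(x\partial-c)^p-(x\partial-c)=x^p\partial^p,\qquad c\in\mathbf F_p. \tag{0.1}$$

It shows that modulo a suitable prime the lower terms drop out, so that the highest symbols, evaluated at $(x^p,\partial^p)$, annihilate the whole module. It follows that $d/dt$ is nilpotent along any curve in the support of a composition factor. Gauss's lemma then gives the Fuchs condition.

The idea of deducing regularity from nilpotence modulo $p$ is Katz's ([13], §13), and the factorization argument follows Honda [9]. Etingof and Varchenko [5] applied Katz's theorem to another class of connections. Computations like (0.1) are familiar from [2] and [15]. What I have not found in the literature is their use for the present theorem, where all composition factors and all complex parameters must be treated. The arguments for holonomicity and for (b), (c) are shortened forms of those in [12] and [16].

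Section 1 describes the zeros of the symbols, and Section 2 collects the algebra modulo $p$. The theorem is stated and proved in Section 3. Section 4 gives examples. We use the Cartan decomposition, standard commutative algebra and Eisenstein's theorem, together with first facts on $\mathcal D$-modules, recalled in (3.2) and (3.3). No theorem about regular singularities is quoted.

## §1. Orbits and conormal vectors.

**(1.1) The orbits.** Let $H$ be a connected reductive group over $\mathbf C$, and $A$ a finite set of its irreducible representations $V_\omega$. As in [12], we assume that $H\to\prod GL(V_\omega)$ is injective and that its image contains the scalars. Put $M_A=\bigoplus{\rm End}(V_\omega)$. The trace form identifies $M_A^*$ with the same direct sum, so $H\subset M_A^*$. The closure of $H$ is a cone $Y_A$, with ideal $I_A$ and projectivization $X_A$. The group $K=H\times H$ acts on $M_A^*$ by left and right multiplication, and on $M_A$ by duality. Its Lie algebra is denoted by $\mathfrak k$.

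Fix a maximal torus $T\subset H$ with character lattice $\Lambda$. Let $Q_A\subset\Lambda_{\mathbf R}$ be the convex hull of the weights of $\bigoplus V_\omega$. Among its faces we count $\emptyset$ and $Q_A$. For a face $\Gamma$, let $e(\Gamma)\in M_A^*$ be the projector which is $1$ on the weight spaces with weights in $\Gamma$ and $0$ on the others. Put $Y(\Gamma)=He(\Gamma)H$.

**(1.1.1) Proposition.** *Every point of $Y_A$ lies in one of the orbits $Y(\Gamma)$.*

*Proof:* For a linear form $\ell$ on $\Lambda_{\mathbf R}$, let $t(\ell)\in T$ act on each weight $\lambda$ by $e^{-\ell(\lambda)}$. By the Cartan decomposition, $H=\bigcup_\ell H_c\,t(\ell)H_c$ for a suitable compact form $H_c$. Also $Y_A$ is the closure of $H$ in the classical topology. By compactness, every point of $Y_A$ lies in $H_c\,s\,H_c$ for some limit $s=\lim t(\ell_k)$.

Let $S$ be the set of weights on which $s$ is nonzero. Then $\ell_k(\lambda)$ converges for $\lambda\in S$ and tends to $+\infty$ for the other weights. Choose a linear projection $\pi$ of $\Lambda_{\mathbf R}$ onto the span of $S$. The forms $\ell_k\pi$ converge to a form $\ell$. For large $k$, the form $\ell_k-\ell_k\pi$ is zero on $S$ and positive on the other weights. So $S$ is the set of weights in a face $\Gamma$, and $s=t(\ell)e(\Gamma)$. ∎

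**(1.2) The variety $\Sigma$.** Let $x_1,\dots,x_n$ be linear coordinates on $M_A$, and $y_1,\dots,y_n$ the dual coordinates on $M_A^*$. Set

$$\Sigma=\{(a,b)\in M_A\times Y_A:\ \langle\xi a,b\rangle=0\ \text{ for all }\xi\in\mathfrak k\}\subset T^*M_A.$$

Since $\langle\xi a,b\rangle=-\langle a,\xi b\rangle$, the condition says that $a$ is conormal at $b$ to the orbit of $b$. Thus $\Sigma$ is a finite union of conormal bundles, each of dimension $n$.

For $\Gamma\ne\emptyset$, let $\nabla_{A,\Gamma}\subset M_A$ be the closure of the projection of the conormal bundle of $Y(\Gamma)$. It is the cone over the projective dual of $P(Y(\Gamma))$. The fibres of this projection are stable under rescaling of $b\neq0$, so $\dim\nabla_{A,\Gamma}<n$. Hence

$$M_A^{gen}=M_A-\bigcup_{\Gamma\ne\emptyset}\nabla_{A,\Gamma}$$

is a dense open set. By (1.1.1), $\Sigma$ reduces over it to the zero section.

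The next lemma is a form of the classical biduality argument.

**(1.2.1) Lemma.** *Let $\kappa\supset\mathbf C$ be a field, $v$ a $\mathbf C$-linear derivation of $\kappa$, and $a\in\kappa^n$. Then a power of $\langle v(a),y\rangle$ lies in the ideal of $\kappa[y]$ generated by $I_A$ and the forms $\langle\xi a,y\rangle$, $\xi\in\mathfrak k$.*

*Proof:* Extend $v$ to the algebraic closure $\bar\kappa$. By the Nullstellensatz, it suffices to show that $\langle v(a),b\rangle=0$ whenever $(a,b)\in\Sigma(\bar\kappa)$. The point $b$ lies on one of the finitely many orbits, all of which are defined over $\mathbf C$. Applying $v$ to the equations of this orbit, we see that $v(b)$ is tangent to it at $b$. So $\langle a,v(b)\rangle=0$. Also $\langle a,b\rangle=0$, because $H$ contains the scalars. Applying $v$ to the last equality gives the claim. ∎

## §2. Differential operators modulo $p$.

**(2.1) Choice of a prime.** We need reductions with values in a prime field, because (0.1) requires $c^p=c$.

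**(2.1.1) Lemma.** *Every finitely generated subring $B\subset\mathbf C$ has a homomorphism to $\mathbf F_p$ for some prime $p$.*

*Proof:* By the Nullstellensatz, $B\otimes\mathbf Q$ maps to a number field. So $B$ maps to a ring $\mathbf Z[\alpha,1/N]$, where $\alpha\neq0$ is an algebraic integer, with minimal polynomial $h$. For a large integer $j$, the integer $h(jNh(0))/h(0)$ is congruent to $1$ modulo $N$ and has absolute value greater than $1$. Let $p$ be one of its prime factors, and send $\alpha$ to $jNh(0)$. ∎

**(2.2) Powers of operators.** The following is a case of Jacobson's formula.

**(2.2.1) Lemma.** *Let $S$ be a commutative $\mathbf F_p$-algebra with a derivation $\delta$ such that $\delta^p=0$, and let $b_1,\dots,b_d\in S$. Let $w_1,\dots,w_d$ be commuting operators on an $\mathbf F_p$-vector space $W$. Then on $S\otimes_{\mathbf F_p}W$ we have*

$$\Big(\delta\otimes1+\sum\delta(b_i)\otimes w_i\Big)^p=\sum\delta(b_i)^p\otimes w_i^p.$$

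*Proof:* Put $u=\sum\delta(b_i)\otimes w_i$ and $X=\delta\otimes1+\tau u$, with $\tau$ an indeterminate. Then

$$\frac{d}{d\tau}X^p=\sum_{j=0}^{p-1}X^juX^{p-1-j}=({\rm ad}\,X)^{p-1}(u)=\sum\delta^p(b_i)\otimes w_i=0.$$

So $X^p$ has only terms of degrees $0$ and $p$ in $\tau$, and $X^p=\tau^pu^p$. Set $\tau=1$. ∎

Let $\bar O=\mathbf F_p[x,1/g]$ for a nonzero polynomial $g$. Let $\bar D=\bar O\otimes\mathbf F_p[\partial_1,\dots,\partial_n]$, with the usual commutation rules. The elements $\partial_j^p$ and $c^p$, for $c\in\bar O$, are central. We therefore have a ring homomorphism

$$F:\bar O[y]\to{\rm Center}(\bar D),\qquad F(c)=c^p,\quad F(y_j)=\partial_j^p.$$

**(2.2.2) Proposition.** *(a) If $f\in\mathbf F_p[y]$, then $F(f)=f(\partial)^p$.*

*(b) Let $\xi$ be a matrix diagonalizable over $\mathbf F_p$, let $c\in\mathbf F_p$, and put $P=\langle\xi x,\partial\rangle-c$. Then $F(\langle\xi x,y\rangle)=P^p-P$.*

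*(c) Let $v=\sum v(x_j)\partial_j$ be a vector field whose $p$-th power acts by zero on $\bar O$. Then $F(\langle v(x),y\rangle)=v^p$ in $\bar D$.*

*Proof:* Part (a) is clear. For (b), a linear change of coordinates over $\mathbf F_p$ makes $P=\sum m_jx_j\partial_j-c$ with $m_j\in\mathbf F_p$. The summands commute, and

$$(x_j\partial_j)^p-x_j\partial_j=\prod_{i=0}^{p-1}(x_j\partial_j-i)=x_j^p\partial_j^p.$$

For (c), apply (2.2.1) to left multiplication by $v$ on $\bar D$, with $S=\bar O$, $\delta=v$, $b_j=x_j$ and $w_j=\partial_j$. ∎

**(2.3) Gauss's lemma.** Consider polynomials in $\theta$ over $\mathbf F_p((t))$, multiplied by the rule $\theta c=c\theta+t\,dc/dt$.

**(2.3.1) Lemma.** *If the product of two monic polynomials in $\theta$ has coefficients in $\mathbf F_p[[t]]$, then so do both factors.*

*Proof:* Write a nonzero operator as $\sum_{i\ge\mu}t^i\phi_i(\theta)$ with $\phi_i\in\mathbf F_p[\theta]$ and $\phi_\mu\neq0$. The number $\mu$ is additive in products, since $t^i\phi(\theta)\,t^j\psi(\theta)=t^{i+j}\phi(\theta+j)\psi(\theta)$. It is $\le0$ for each monic factor and is $0$ for the product. So it is $0$ for both factors. ∎

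## §3. The $A$-hypergeometric system.

**(3.1) The system and the theorem.** For $\xi\in\mathfrak k$ put $L_\xi=\langle\xi x,\partial\rangle$. Given a linear form $\beta$ on $\mathfrak k$, consider the equations

$$L_\xi\Phi=\beta(\xi)\Phi\quad(\xi\in\mathfrak k),\qquad f(\partial)\Phi=0\quad(f\in I_A) \tag{3.1.1}$$

on $M_A$. The system of [12] is the case where $\beta$ is given on both summands of $\mathfrak k$ by a character $\chi$ of ${\rm Lie}(H)$. Since $\beta$ is arbitrary here, sign conventions for the two actions do not matter. Let $\mathcal M$ be the corresponding cyclic algebraic $\mathcal D$-module, and $\mathcal H$ its sheaf of holomorphic solutions.

**(3.1.2) Theorem.** *(a) The module $\mathcal M$ is holonomic and has regular singularities.*

*(b) On $M_A^{gen}$ the sheaf $\mathcal H$ is locally constant of finite rank.*

*(c) If $Y_A$ is Cohen–Macaulay, this rank is at most $\deg X_A$.*

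Regularity is meant in the algebraic sense, so it includes the behaviour at infinity. The number $\deg X_A$ was computed by Kazarnovskii [14]. The statement of (b) in [12] speaks of "proper" faces. This must be read as "nonempty" faces, see (4.1).

Choose homogeneous generators of $I_A$ and a basis of $\mathfrak k$ consisting of elements diagonalizable on $M_A$. Any real basis of the Lie algebra of a compact form of $K$ will do. Let $P_\nu$ be the resulting finite list of operators $f(\partial)$ and $L_\xi-\beta(\xi)$. Let $q_\nu$ be the corresponding list of polynomials $f(y)$ and $\langle\xi x,y\rangle$. The $P_\nu$ define $\mathcal M$, and the $q_\nu$ define $\Sigma$.

**(3.2) Holonomicity and the rank.** The characteristic variety of $\mathcal M$ lies in $\Sigma$, so $\mathcal M$ is holonomic. A coherent $\mathcal D$-module whose characteristic variety lies in the zero section is a vector bundle with an integrable connection ([11], §2.2). This applies over $M_A^{gen}$ and proves (b).

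For (c), fix $a\in M_A^{gen}$. The linear forms $\langle\xi a,y\rangle$ have no common zero on $Y_A-\{0\}$. So we can choose $\dim Y_A$ of them, say $l_i=\langle\xi_ia,y\rangle$, with the same property. They form a homogeneous system of parameters of $R=\mathbf C[Y_A]$. Since $R$ is Cohen–Macaulay, it is free over the polynomial ring in the $l_i$, with a homogeneous basis $r_1,\dots,r_\rho$. Its Hilbert series is $\sum_j s^{\deg r_j}/(1-s)^{\dim Y_A}$, whence $\rho=\deg X_A$.

A germ $\Phi\in\mathcal H_a$ is determined by the functional $\ell(f)=(f(\partial)\Phi)(a)$ on $R$. We have $[f(\partial),L_\xi]=(\xi f)(\partial)$, where $f\mapsto\xi f$ preserves degrees. Applying $f(\partial)$ to the equation $L_{\xi_i}\Phi=\beta(\xi_i)\Phi$ and evaluating at $a$, we get

$$\ell(l_if)=\ell\big(\beta(\xi_i)f-\xi_if\big).$$

By induction on the degree, $\ell$ is determined by the $\rho$ numbers $\ell(r_j)$. This proves (c).

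**(3.3) The meaning of regularity.** We use the standard definition ([11], Definitions 5.3.2 and 6.1.1). A holonomic module has finite length. Each composition factor is the minimal extension of an integrable connection $E$ on a smooth irreducible locally closed subvariety $Z$, which may be shrunk at will ([11], Theorem 3.4.2). The module is regular if these connections can be taken regular. A connection $E$ is regular if the following holds for every map $C\to Z$ from a smooth curve. At each point of the smooth completion of $C$, with local parameter $t$, the pullback of $E$ has a lattice stable under $\theta=t\partial_t$.

Fix a composition factor $\mathcal N$ of $\mathcal M$, realized as a submodule of a quotient $\mathcal G$ of $\mathcal M$. Take an open set $U=\{g\ne0\}\subset M_A$ such that $Z=U\cap{\rm Supp}\,\mathcal N$ is nonempty. Shrinking $U$, we may assume that it has étale coordinates $z_1,\dots,z_n$, and that the ideal of $Z$ is $(z_{d+1},\dots,z_n)$. Let $v_1,\dots,v_n$ be the dual commuting vector fields.

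By Kashiwara's equivalence ([11], Theorem 1.6.1),

$$E=\{e\in\mathcal N(U):\ z_je=0\ \text{ for } j>d\},$$

with the connection given by $v_1,\dots,v_d$. We may assume that $E$ is free over $\mathbf C[Z]$, with basis $e_1,\dots,e_r$. Thus $E$ lies in $G=\mathcal G(U)$, and $G$ is generated over $\mathcal D(U)$ by an element $u$ killed by all the $P_\nu$.

Apply Lemma 1.2.1 to $\kappa=\mathbf C(Z)$, $a=x|_Z$ and $v=v_i$, for $i\le d$. After shrinking $U$ once more to clear denominators, we obtain identities

$$\langle v_i(x),y\rangle^N=\sum_\nu h_{i\nu}q_\nu+\sum_{j>d}h'_{ij}z_j,\qquad i\le d, \tag{3.3.1}$$

with $h_{i\nu},h'_{ij}\in\mathbf C[U][y]$.

Now fix a curve $C\to Z$ and a point of its completion. They give a homomorphism $\gamma:\mathbf C[U]\to\mathbf C(C)\subset\mathbf C((t))$. The connection on $\mathbf C((t))\otimes_{\mathbf C[U]}E$ is

$$\partial_t=\frac d{dt}\otimes1+\sum_{i\le d}\frac{d\gamma(z_i)}{dt}\otimes v_i. \tag{3.3.2}$$

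Let $e$ be one of the basis vectors, and let

$$\Theta=\theta^m+c_1\theta^{m-1}+\dots+c_m,\qquad c_i\in\mathbf C(C),$$

be the monic operator of least order which kills $1\otimes e$.

**(3.3.3) Proposition.** *The $c_i$ have no pole at $t=0$.*

Granting this, the vectors $\theta^j(1\otimes e)$, for $j\geq 0$ and $e\in\{e_1,\dots,e_r\}$, generate a lattice stable under $\theta$. So (3.3.3) is all that remains to be proved.

**(3.4) A ring of definition.** The vectors $\theta^j(1\otimes e)$, $0\le j<m$, are linearly independent. Let $\Delta\in\mathbf C(C)$ be a nonzero $m\times m$ minor of their coordinate matrix. For a subring $B\subset\mathbf C$ containing the coefficients of $g$, put

$$O_B=B[x,1/g],\qquad D_B=O_B\langle\partial_1,\dots,\partial_n\rangle,\qquad E_B=\sum O_Be_j,\qquad G_B=D_Bu.$$

The last two are subsets of $G$. We choose $B$ finitely generated and so large that:

1. The $P_\nu$, $q_\nu$, $z_j$, $v_i$, $h_{i\nu}$, $h'_{ij}$ have coefficients in $O_B$, and the chosen basis elements of $\mathfrak k$ are diagonalizable over $B$.
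2. All $e_j$ lie in $G_B$, and $v_ie_j\in E_B$ for $i\le d$.
3. The series $\gamma(x_j)$, $\gamma(1/g)$, $c_i$, $\Delta$ lie in $B((t))$. The lowest coefficients of $\Delta$ and of the nonzero $c_i$ are invertible in $B$.

Conditions 1 and 2 involve finitely many numbers. Condition 3 can be met by Eisenstein's theorem: the coefficients of a Laurent series algebraic over $\mathbf C(t)$ lie in a finitely generated ring. All three conditions persist when $B$ is enlarged.

**(3.4.1) Lemma.** *After inverting one more element of $B$, the $B$-module $E_B$ is a direct summand of $G_B$.*

*Proof:* Filter $G_B$ by

$$G^0=E_B,\qquad G^k=D_B^{\le k}E_B+D_B^{\le k-1}u\quad(k\ge1),$$

where the superscript on $D_B$ bounds the order. The associated graded module is finitely generated over $O_B[y]$. By generic freeness ([17], Theorem 24.1), a finite module over a finitely generated algebra over a Noetherian domain $B$ becomes $B$-free after inverting a nonzero element of $B$. Each $G^k/G^{k-1}$ is then projective, so the filtration splits. ∎

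**(3.5) Proof of Proposition 3.3.3.** Choose $B\to\mathbf F_p$ by Lemma 2.1.1, and denote $-\otimes_B\mathbf F_p$ by a bar. By (3.4.1) we have $\bar E\subset\bar G$.

By parts (a) and (b) of (2.2.2), $F(q_\nu)$ is a left multiple of $P_\nu$ in $\bar D$. So it kills $\bar u$. Being central, it kills all of $\bar G$. For $j>d$, the element $F(z_j)=z_j^p$ kills $\bar E$. Applying $F$ to (3.3.1), we find that $F(\langle v_i(x),y\rangle)^N$ kills $\bar E$ for $i\le d$.

The relations $v_i(z_j)=\delta_{ij}$ show that the Jacobian matrix of the $z_j$ is invertible over $\bar O$. The $p$-th iterate of $v_i$ on $\bar O$ is a derivation killing all the $z_j$, so it is zero. By (2.2.2)(c), $F(\langle v_i(x),y\rangle)=v_i^p$. Thus *the commuting operators $v_1,\dots,v_d$ are nilpotent on $\bar E$.*

Next consider

$$W=\mathbf F_p((t))\otimes_{O_B}E_B=\mathbf F_p((t))\otimes_{\bar O}\bar E.$$

Any $O_B$-linear relation among the $e_j$ has coefficients vanishing on $Z$, hence killed by $\gamma$. So the $e_j$ form a basis of $W$. Formula (3.3.2) defines $\partial_t$ on $W$, and its matrix is the reduction of the original one. The same formula defines an operator on $\mathbf F_p((t))\otimes_{\mathbf F_p}\bar E$, of which $W$ is a quotient. By Lemma 2.2.1, its $p$-th power is

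$$\sum_{i\le d}\Big(\frac{d\gamma(z_i)}{dt}\Big)^p\otimes v_i^p,$$

which is nilpotent. Hence for some $k$ the operator

$$t^k\partial_t^k=\theta(\theta-1)\cdots(\theta-k+1)$$

kills $1\otimes e\in W$.

The reduction of $\Theta$ also kills $1\otimes e$. Since $\Delta$ has nonzero reduction, no nonzero operator of smaller order does. Division with remainder now shows that the reduction of $\Theta$ is a right factor of $\theta(\theta-1)\cdots(\theta-k+1)$. By Lemma 2.3.1, the reductions of the $c_i$ have no pole. By condition 3, a nonzero $c_i$ has the same order in $t$ as its reduction. This proves Proposition 3.3.3, and with it Theorem 3.1.2. ∎

## §4. Examples.

**(4.1) Quadratic polynomials.** Take $H=(\mathbf C^*)^2$ and $A=\{s,\ sw,\ sw^2\}$. Then $I_A=(y_0y_2-y_1^2)$ and $Q_A$ is a segment. Its endpoints contribute the hyperplanes $x_0=0$ and $x_2=0$. The segment itself contributes the discriminant $x_1^2=4x_0x_2$. For a suitable $\chi$, the function $(x_1^2-4x_0x_2)^{-1/2}$ is a solution. So the face $\Gamma=Q_A$ cannot be omitted in (3.1.2)(b).

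**(4.2) Tautological systems.** Apart from the labelling of orbits by faces, we used only three facts. The group $K$ is connected reductive, its image contains the scalars, and $Y_A$ is an irreducible closed union of finitely many orbits. The proof therefore applies to every linear action with these properties, and gives also the corresponding theorem of [16].

**(4.3) The role of the hypotheses.** The scalars enter through Lemma 1.2.1. Without them one could take the trivial group and the point $y=1$ on a line. This gives the equation $\Phi'=\Phi$, which is irregular at infinity.

Reductivity of $K$ enters through (2.2.2)(b). The group generated by the scalars and the unipotent triangular matrices has three orbits in $\mathbf C^2$, and leads to the system

$$(x_1\partial_1+x_2\partial_2)\Phi=0,\qquad x_1\partial_2\Phi=c\,\Phi.$$

Its symbols do not depend on $c$. For $c\ne0$, however, it has the solution $\exp(cx_2/x_1)$ and is irregular. Accordingly, the lower term survives modulo $p$: we have $(x_1\partial_2-c)^p=x_1^p\partial_2^p-c$.
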